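# Random Trade Reduction: The Optimal Prior-Free Guarantee for Double Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a market with $k$ efficient trades, McAfee's (1992) trade reduction mechanism loses at most a fraction $1/k$ of the gains from trade. It is truthful and individually rational, runs no deficit, and uses no prior. I show that this guarantee is not optimal for any $k\ge2$, and I determine how far it can be improved. The new mechanism draws a *random spread* and cancels the least valuable trade only if its gain, relative to the average gain of the other trades, falls short of that spread. It loses at most a fraction $c/(k-1+c)$, where $c\approx0.1867$ solves $c(1-\ln c)=1/2$. Every mechanism loses at least $c/(k-0.51)$ in the worst case, so the optimal loss is $c/k+O(1/k^2)$. Among deterministic mechanisms, the optimal loss is exactly $1/(2k-1)$ for every $k\ge 2$. I also improve the known guarantee under strong budget balance and extend the results to constrained and many-sided markets.

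## 1 Introduction

Exchanges and online platforms routinely clear markets in which several buyers face several sellers of one good. An intermediary who has no reliable statistical model of the traders would like a rule that makes honest bidding a dominant strategy, needs no subsidy, and wastes little of the gains from trade whatever the values are.

The standard rule is *trade reduction* (McAfee, 1992). It finds the $k$ efficient trades, cancels the least valuable one, and uses the two cancelled bids as prices for the rest. It keeps a fraction $1-1/k$ of the first-best gains. To my knowledge this is still the best published guarantee of its kind, and it is the benchmark in Hartline's (2026) survey of robust mechanism design. It cannot be improved at $k=1$, where nothing can be guaranteed. Is it the best possible when $k\ge2$? If not, what is?

The main finding is that the optimal loss is smaller than McAfee's by a factor that tends to $1/c\approx5.36$, where $c$ is the root in $(0,1)$ of

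$$c\,(1-\ln c)=\tfrac12. \tag{1}$$

The following mechanism, which I call *random trade reduction*, achieves this.

**Step 0:** *marginal trade*. The intermediary collects bids and asks and finds the $k$ efficient trades. The lowest bid and the highest ask among them form the marginal trade. Let $d$ be its gain, and let $g$ be the average gain of the other $k-1$ trades.

**Step 1:** *random spread*. The intermediary draws a spread $\sigma$. With probability $c/(k-1+c)$ it is infinite. Otherwise it equals $c/U$, where $U$ is uniform on $(0,1]$.

**Step 2:** *threshold prices*. The other $k-1$ trades are executed. The marginal trade is executed if and only if $d\ge\sigma g$. A buyer who trades pays the lowest bid with which he would have traded, and a seller who trades receives the highest such ask.

The reason this works is that any trader can make himself marginal by shading his bid. The rule for the marginal trade therefore sets the prices of all trades. Under a spread $\sigma$, buyers pay at least $\min\{\sigma,1\}d$ more than the marginal ask, and sellers receive at least that much less than the marginal bid. An average of $1/2$ for $\min\{\sigma,1\}$ is roughly enough to balance the budget. Trade reduction sets this quantity to 1, twice what is needed. Randomizing the spread then distributes the cancellations so that no value of $d/g$ is especially costly.

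For the converse I construct a *worst-case value distribution*. All trades have gain 1, except that one trader, chosen at random, reduces the gain of his trade to a log-uniform number in $[c,1]$. Under this distribution, every cancellation buys the same amount of budget per unit of lost surplus, so the intermediary has no cheap place to cancel. The resulting bound matches the mechanism up to $O(1/k^2)$ (Theorem 1). The table shows the guaranteed fraction of the first best.

| $k$ | Trade reduction | Best deterministic | Random trade reduction | No mechanism exceeds |
|---|---|---|---|---|
| 2 | 1/2 | 2/3 | 0.842 | 0.875 |
| 3 | 2/3 | 4/5 | 0.914 | 0.925 |
| 5 | 4/5 | 8/9 | 0.955 | 0.959 |
| 10 | 9/10 | 18/19 | 0.979 | 0.981 |

Random trade reduction avoids a deficit on average over its own draw, at every profile of bids. The constant $c$ is also attainable by a lottery over deterministic truthful mechanisms, none of which ever runs a deficit (Theorem 2). If randomization is ruled out, the fixed spread $1/2$ is exactly optimal for every $k\ge2$ (Theorem 3). Finally, I treat strong budget balance (Theorem 4) and more general markets (Theorem 5).

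After a review of the literature, Section 2 gives the model and Section 3 the tools. Section 4 contains the main results, Section 5 the deterministic case, and Section 6 the extensions. Section 7 concludes. The proofs are collected in the Appendix.

### 1.1 Related Literature

The method comes from Zhang (2022), who studies a profit-maximizing intermediary facing one buyer and one seller whose expected values are known. He lets a random spread decide whether trade occurs, and chooses its law to make the intermediary indifferent across value distributions. He certifies optimality with a distribution whose virtual values vanish, which makes the intermediary indifferent across trading rules. I use both indifference conditions for a different problem, with many traders, no statistical information, and efficiency as the objective. Here the spread is measured against the other traders' gains, and its purpose is to finance their trades.

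The two probability laws that arise are familiar from robust monopoly pricing (Bergemann and Schlag, 2008; Carrasco et al., 2018). There the seller randomizes log-uniformly and nature uses an equal-revenue distribution. In this paper the roles are reversed.

Trade reduction has been extended to supply chains (Babaioff and Nisan, 2004; Babaioff and Walsh, 2005), to general single-parameter markets (Gonen, Gonen and Pavlov, 2007), and to matching markets (Babaioff et al., 2018). Dütting, Roughgarden and Talgam-Cohen (2017) extend it to feasibility constraints and also study impossibilities under budget balance. These extensions broaden the class of markets rather than improve the guarantee $1-1/k$ in McAfee's own setting.

The closest mechanism is the $\alpha$-reduction auction of Babaioff and Nisan (2004), a lottery between trade reduction and the efficient Vickrey–Clarke–Groves (VCG) mechanism. In my terms, it uses a spread that is either zero or infinite. With suitable weights, such a lottery already halves McAfee's loss, provided that the budget needs to balance only in expectation. It cannot do much better, because it ignores how valuable the marginal trade is. Segal-Halevi, Hassidim and Aumann (2016) obtain $1-1/k$ with strong budget balance by removing a trader at random. Theorem 4 combines these two ideas.

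A separate line of work assumes a known prior with independent values. It starts from the impossibility theorem of Myerson and Satterthwaite (1983) and includes the constant-factor guarantee of Deng et al. (2022) and the sharp factor $1/2$ of Liu et al. (2026). Those guarantees hold in expectation over the prior. Mine hold at every profile of values.

## 2 Preliminaries

There are $n$ buyers and $m$ sellers. Buyer $i$ wants one unit and values it at $b_i\ge0$. Seller $j$ owns one unit and has cost $s_j\ge0$. Utilities are quasi-linear. An *outcome* is a set $W$ of traders containing equally many buyers and sellers. Its *gains from trade* are the sum of its buyers' values minus the sum of its sellers' costs. As in McAfee (1992), these gains include any profit kept by the intermediary.

Fix an order on outcomes that lists larger outcomes first. At a profile $v=(b_1,\dots,b_n,s_1,\dots,s_m)$, let $W^*$ be the first outcome that maximizes the gains from trade. I call its members *efficient*, write $FB$ for its gains, and write $k$ for its number of trades.

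The *marginal buyer* $i^*$ is the efficient buyer with the lowest value, denoted $b$. The *marginal seller* $j^*$ is the efficient seller with the highest cost, denoted $s$. Ties are broken by index. For $k\ge2$, define

$$d=b-s,\qquad g=\frac{FB-d}{k-1}.$$

Then $0\le d\le g$.

A mechanism maps reports to a possibly random outcome and payments. It is *admissible* if the following hold at every profile, in expectation over the mechanism's own randomness:

- **Truthfulness.** No trader gains by misreporting.
- **Individual rationality.** Every truthful trader has nonnegative utility.
- **No deficit.** The buyers pay at least as much as the sellers receive.

A mechanism is *universally truthful* if it is a lottery over deterministic mechanisms that are truthful and individually rational. My lower bounds assume only admissibility.

Let $GFT(v)$ be the expected gains from trade of a mechanism at $v$. Its *worst-case loss with $k$ trades* is

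$$L_k=\sup\left\{1-\frac{GFT(v)}{FB(v)}\;:\;v\text{ has }k\text{ efficient trades and }FB(v)>0\right\}.$$

Trade reduction has $L_k=1/k$. The intermediary seeks an admissible mechanism that minimizes $L_k$.

**Remark 1.** With one buyer and one seller, every admissible mechanism has $L_1=1$. Let $\rho$ be the infimum of the probability of trade over profiles with $b>s$. By the envelope formula, each trader's utility is at least $\rho(b-s)$. No deficit then forces the probability of trade to be at least $2\rho$ at all such profiles, so $\rho=0$. I therefore take $k\ge2$ throughout.

## 3 Preparations for Main Results

### 3.1 Spread Mechanisms

A *spread rule* assigns a number $\sigma(W,i,j)\in[0,\infty]$ to each outcome $W$, buyer $i\in W$ and seller $j\in W$. It is fixed before the bids are seen.

**Definition 1.** The *spread mechanism* of a spread rule makes no trade if $k\le1$. If $k\ge2$, every efficient non-marginal trader trades. The marginal pair trades if and only if $\sigma=\sigma(W^*,i^*,j^*)$ is finite and $d\ge\sigma g$. Those who trade do so at their threshold prices, and the others pay and receive nothing.

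**Proposition 1 (Price Bounds).** *Every spread mechanism is truthful and individually rational. If $k\ge2$, then:*

*(i) An efficient non-marginal buyer $i$ pays at least $s+\min\{\sigma(W^*,i,j^*),1\}\,d$. An efficient non-marginal seller $j$ receives at most $b-\min\{\sigma(W^*,i^*,j),1\}\,d$.*

*(ii) If the marginal pair trades, $i^*$ pays at least $s+\sigma g$ and $j^*$ receives at most $b-\sigma g$.*

In particular, if the spread $\sigma$ depends only on $k$, the intermediary's profit is at least

$$(k-1)\big(2\min\{\sigma,1\}-1\big)\,d\;+\;(2\sigma g-d)\cdot\mathbf 1\{\text{the marginal pair trades}\}. \tag{2}$$

### 3.2 Information Rents

Fix $2\le k\le\min\{n,m\}$ and designate $k$ buyers and $k$ sellers. In the *base profile*, designated buyers have value 1 and designated sellers have cost 0. All other buyers have value 0, and all other sellers have cost 1.

For a designated trader $i$ and $y\in[0,1]$, the profile $v^{i,y}$ changes only $i$'s type: to value $y$ if he is a buyer, and to cost $1-y$ if he is a seller. For $y>0$ this profile has $k$ efficient trades and $FB=k-1+y$. Let $x_i(y)$ be the probability that $i$ trades at $v^{i,y}$.

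**Lemma 1.** *In any admissible mechanism, each $x_i$ is nondecreasing, and*

$$\frac1{2k}\sum_{i\text{ designated}}\int_0^1x_i(y)\,dy\le\frac12, \tag{3}$$

$$FB(v^{i,y})-GFT(v^{i,y})\ge y\,\big(1-x_i(y)\big). \tag{4}$$

Inequality (3) says that the information rents at the base profile must be paid out of its gains. Inequality (4) is the cost of keeping those rents down.

### 3.3 Smoothing Payments

**Lemma 2.** *Suppose that an admissible mechanism has nonnegative gains from trade in every realization. Its payments can be changed, keeping all expected payments the same, so that individual rationality and no deficit hold in every realization. If its expected profit is zero, the new profit is zero in every realization.*

The new mechanism is truthful in expectation. It may pay a trader whose trade is cancelled.

## 4 Main Results

### 4.1 Random Trade Reduction

Let $c$ solve (1), and put

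$$\varepsilon_k=\frac{c}{k-1+c},\qquad \mu=\frac{1-c}{\ln(1/c)}\approx0.4846.$$

*Random trade reduction* draws in advance, for each $k\ge 2$, a spread $\sigma_k$. It is infinite with probability $\varepsilon_k$ and equals $c/U$ otherwise, with $U$ uniform on $(0,1]$. The intermediary then runs the spread mechanism that uses $\sigma_k$ on outcomes with $k$ trades.

The *worst-case value distribution* picks a designated trader $i$ uniformly, draws $y$ independently with density $1/(y\ln(1/c))$ on $[c,1]$, and returns $v^{i,y}$.

**Theorem 1.** *Random trade reduction is admissible and universally truthful. For all $k\ge2$ simultaneously, it satisfies*

$$L_k\le\frac{c}{k-1+c}.$$

*Conversely, for $2\le k\le\min\{n,m\}$, every admissible mechanism satisfies*

$$L_k\ge\frac{c}{k-1+\mu},$$

*even on average under the worst-case value distribution, in the sense of expected loss divided by expected first best. Hence the optimal worst-case loss is $c/k+O(1/k^2)$.*

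**Remark 2.** The two bounds differ by less than $0.056/(k-1)^2$. The lower bound applies even to a mechanism that knows $k$, knows that types lie in $[0,1]$, and must avoid a deficit only at the base profile.

**Remark 3.** Random trade reduction always executes the $k-1$ best trades, so it retains McAfee's guarantee in every realization. By Lemma 2, it can also avoid a deficit in every realization if truthfulness in expectation is enough.

#### 4.1.1 Characterization of the Spread

Suppose that the intermediary accepts a loss of $\varepsilon\,FB$ at every profile. Cancellations raise revenue from all the other traders, so she should use this allowance in full. She thus cancels the marginal trade with probability $\min\{1,\varepsilon FB/d\}$. Writing $y=d/g$ and $\gamma=(k-1)\varepsilon/(1-\varepsilon)$, this means

$$\Pr[\sigma>y]=\varepsilon+(1-\varepsilon)\min\{1,\gamma/y\}.$$

Wherever this probability is below one, the expected loss is a linear function of the reports. This is the analogue of the linear profit in Zhang's mechanism. The budget is tightest when $d=g$, and zero profit there requires $\gamma(1-\ln\gamma)=1/2$. Hence $\gamma=c$ and $\varepsilon=\varepsilon_k$.

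#### 4.1.2 Characterization of the Worst-Case Value Distribution

Let nature draw $y$ with density $f$. Cancelling trader $i$'s trade on $[y,y+dy]$ costs surplus in proportion to $yf(y)\,dy$, and it lowers his rent at the base profile by $dy$. The intermediary is indifferent about where to cancel when $yf(y)$ is constant. This is the zero-virtual-value condition of the present problem, and it yields the log-uniform law. The support starts at $c$ because the mechanism already cancels with certainty below that point.

### 4.2 No Deficit in Any Realization

A small draw of the common spread can cause a deficit. The intermediary can avoid this, without giving up universal truthfulness, by assigning different spreads to different pairs so that they average out within each realization.

Let $C_k=\min\{1/2,\;c+2/k\}$. For $k\le6$, use the spread $1/2$. For $k\ge7$, put

$$\tau_\ell=\min\{1,\;C_k\,k/\ell\},\qquad \ell=1,\dots,k,$$

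and draw $J_k$ uniformly from $\{1,\dots,k\}$ in advance. In an outcome $W$ with $k$ trades, number the buyers from 1 to $k$ in order of index, and do the same for the sellers. Give the pair numbered $(i,j)$ the spread $\tau_\ell$ with $\ell\equiv i+j+J_k\pmod k$. I call this the *rotating spread mechanism*.

**Theorem 2.** *The rotating spread mechanism is a lottery over deterministic admissible mechanisms. For all $k\ge2$,*

$$L_k\le\frac{C_k}{k-1+C_k}=\frac ck+O\!\left(\frac1{k^2}\right).$$

The constant $c$ is therefore optimal whether the three constraints are imposed in expectation or in every realization.

## 5 Deterministic Mechanisms

Without randomization, the optimal guarantee can be found exactly.

**Theorem 3.** *The spread mechanism with $\sigma=1/2$ is admissible and has $L_k\le1/(2k-1)$ for all $k\ge2$. For $2\le k\le\min\{n,m\}$, every deterministic admissible mechanism has $L_k\ge1/(2k-1)$.*

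This mechanism executes the marginal trade whenever it is at least half as valuable as the average of the others.

For example, let the values be 10 and 8 and the costs be 0 and 2. Then $d=6$ and $g=10$, so both trades are executed. The buyers pay 6 and 7, and the sellers receive 4 and 3. Trade reduction would discard 6 of the 16 units of surplus.

## 6 Extension and Discussion

### 6.1 Strong Budget Balance

If the intermediary may not keep any money, all gains from trade go to the traders. Segal-Halevi, Hassidim and Aumann (2016) achieve $L_k\le1/k$ under this restriction.

Let $b^+$ be the highest value and $s^+$ the lowest cost outside $W^*$, taken to be $-\infty$ and $+\infty$ when there is no such trader. Put $p_L=\max\{s,b^+\}$ and $p_H=\min\{b,s^+\}$. Consider the following lottery.

- With probability $(k-1)/(2k-1)$, run VCG. All efficient traders trade, buyers pay $p_L$, and sellers receive $p_H$.
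- With probability $k/(2k-1)$, remove one efficient trader from each side. The removed buyer is $i^*$ if $b\le s^+$ and is uniformly random otherwise. The removed seller is $j^*$ if $s\ge b^+$ and is uniformly random otherwise. The remaining efficient buyers pay $p_H$, and the remaining efficient sellers receive $p_L$.

**Theorem 4.** *This mechanism is universally truthful, has zero expected profit at every profile, and has $L_k\le1/(2k-1)$. With the payments of Lemma 2, it is truthful in expectation, and it is individually rational and exactly budget balanced in every realization.*

The earlier mechanism is both universally truthful and exactly balanced in every realization. Theorem 4 nearly halves its loss by requiring one of these two properties only in expectation. I do not claim that this bound is optimal.

### 6.2 Constrained and Many-Sided Markets

Let each trader have a real value for being selected, with costs entered as negative values. Let $\mathcal F$ be a family of feasible sets of traders that contains the empty set.

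Suppose that each $W\in\mathcal F$ comes with a partition into *blocks*. Each block consists of $r\ge2$ *sides* of a common size $k$, where $r$ and $k$ may depend on the block. Assume that $W$ remains feasible when one trader per side is deleted from each block in any collection of its blocks. This model includes:

- double auctions with arbitrary downward-closed constraints on each side;
- linear supply chains with $r$ tiers;
- matching markets in which compatibility depends on public classes, with trades grouped by pair of classes.

Let $c_r\in(0,1)$ solve $c_r(1-\ln c_r)=1-1/r$, so that $c_2=c$.

**Theorem 5.** *In every such market:*

*(i) A deterministic admissible mechanism loses at most a fraction $(r-1)/(rk-1)$ of the gains of each block of the efficient outcome.*

*(ii) A universally truthful admissible mechanism loses, in expectation, at most a fraction $c_r/(k-1+c_r)$ of the gains of each such block.*

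*In the unconstrained market with $r$ sides and $k\ge2$ traders per side, the bound in (i) is optimal among deterministic admissible mechanisms, and every admissible mechanism has $L_k\ge c_r/k$.*

## 7 Concluding Remarks

Trade reduction cancels more trade than truthfulness and budget balance require. Making the cancellation depend on a spread reduces the worst-case loss from $1/k$ to exactly $1/(2k-1)$ for deterministic mechanisms, and to $c/k+O(1/k^2)$ for randomized ones. Neither can be improved.

Three questions remain. First, I have not determined the exact randomized optimum for a fixed $k$; it lies between the bounds of Theorem 1. Second, under strong budget balance the optimal leading constant lies between $c$ and $1/2$. Third, my spread mechanisms let a trader's bid affect the prices of others, so a coalition can gain by shading its bids together. The optimal guarantee under group strategy-proofness is a separate problem.

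## Appendix A: Proofs for Section 3

### A.1 Proof of Proposition 1

Fix a buyer $i$ and all other reports, and let $z$ be his bid. The argument for a seller is symmetric.

*Monotonicity.* Comparisons between two outcomes that both contain $i$, or both omit $i$, do not depend on $z$. Raising $z$ favors the outcomes that contain $i$. The bids for which $i\in W^*$ therefore form an interval that is unbounded above, and $W^*$ is constant on this interval. So are $k$, $j^*$ and $s$. Outside the interval, $i$ does not trade. If $k=1$ on the interval, he never trades.

Suppose that $k\ge2$. Within the interval, $i$ is marginal for low bids and non-marginal for high bids. When he is non-marginal, he trades. When he is marginal, the average gain of the other trades is

$$g_i=\frac1{k-1}\Bigg(\sum_{\text{buyers }i'\in W^*\setminus\{i\}}b_{i'}\;-\sum_{\text{sellers }j\in W^*\setminus\{j^*\}}s_j\Bigg),$$

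which does not depend on $z$. He then trades if and only if $\sigma_i=\sigma(W^*,i,j^*)$ is finite and $z-s\ge\sigma_ig_i$.

His allocation is thus nondecreasing in $z$. Threshold prices make a monotone allocation truthful and individually rational (Myerson, 1981).

*Part (i).* Let $i$ be efficient and non-marginal at the actual profile. Every value in the formula for $g_i$ is at least $b$, and every cost is at most $s$. Hence $g_i\ge d$.

Consider a bid $z<s+\min\{\sigma_i,1\}d$. Then $z<b$, so $i$ is either outside $W^*$ or marginal. In the latter case, either $\sigma_i=\infty$ or $z-s<\sigma_id\le\sigma_ig_i$. He does not trade in any of these cases, so his threshold is at least $s+\min\{\sigma_i,1\}d$.

*Part (ii).* For $i=i^*$ we have $g_i=g$. If he trades, then $s+\sigma g\le b$. With a bid below $s+\sigma g$, he is either outside $W^*$ or still marginal, and he does not trade.

Summing these bounds and using $b-s=d$ gives (2). ∎

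### A.2 Proof of Lemma 1

Let $u_i(y)$ be the expected utility of $i$ at $v^{i,y}$. For buyers and sellers alike, truthfulness gives

$$u_i(y')\ge u_i(y)+(y'-y)\,x_i(y)\qquad\text{for all }y,y'\in[0,1].$$

It follows that $x_i$ is nondecreasing and that $u_i(1)=u_i(0)+\int_0^1x_i$. Individual rationality gives $u_i(0)\ge0$.

For every designated $i$, the profile $v^{i,1}$ is the base profile. There, the traders' utilities and the intermediary's profit are nonnegative and sum to the expected gains from trade, which are at most $k$. Hence $\sum_i\int_0^1x_i\le k$, which is (3).

For (4), consider an outcome at $v^{i,y}$ that omits $i$. If $i$ is a buyer, the values of the other buyers sum to $k-1$ and costs are nonnegative, so its gains are at most $k-1$. If $i$ is a seller, values are at most 1, so its gains are at most $\sum_{j\ne i}(1-s_j)=k-1$. Every outcome has gains at most $k-1+y$. The expected loss is therefore at least $y(1-x_i(y))$. ∎

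### A.3 Proof of Lemma 2

Fix the reports. Let $\Gamma\ge0$ be the realized gains and $u_i\ge0$ the expected utility of trader $i$, both evaluated at the reports. No deficit means that $\sum_iu_i\le\mathbb E\Gamma$.

If $\mathbb E\Gamma>0$, choose payments that give trader $i$ the realized utility $u_i\Gamma/\mathbb E\Gamma$. Allocations and expected payments are unchanged, and so are incentives. Realized utilities are nonnegative. The realized profit is

$$\Gamma\Big(1-\sum_iu_i/\mathbb E\Gamma\Big)\ge0,$$

and it vanishes when the expected profit does.

If $\mathbb E\Gamma=0$, then every $u_i$ is zero and $\Gamma=0$ almost surely. Give every trader realized utility zero. ∎

## Appendix B: Proofs for Section 4

Let $h(x)=x(1-\ln x)=\int_0^1\min\{1,x/u\}\,du$ for $x\in(0,1]$. This function increases from 0 to 1, its derivative is $h'(x)=\ln(1/x)$, and $h(c)=1/2$.

### B.1 Proof of Theorem 1

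Universal truthfulness follows from Proposition 1. If $k\le1$, no money changes hands. Fix a profile with $k\ge2$, write $\varepsilon=\varepsilon_k$, and note that

$$(k-1)\varepsilon=(1-\varepsilon)c. \tag{5}$$

If $d=0$, nothing is lost and (2) is nonnegative. Assume that $d>0$, and put $t=\min\{1,cg/d\}$. Since $g\ge d$, we have $t\in[c,1]$. Up to an event of probability zero, the marginal pair trades exactly when the spread is finite and $U\ge t$.

*Step 1: the loss.* The expected loss is

$$d\big(\varepsilon+(1-\varepsilon)t\big)\le\varepsilon d+(1-\varepsilon)cg=\varepsilon\big(d+(k-1)g\big)=\varepsilon\,FB,$$

where the first equality uses (5).

*Step 2: the budget.* We have

$$\mathbb E\big[2\min\{\sigma,1\}-1\big]=\varepsilon+(1-\varepsilon)\big(2h(c)-1\big)=\varepsilon.$$

By (5), the first term of (2) therefore has expectation $(1-\varepsilon)cd$.

If $t<1$ and the spread is finite, then $\sigma g=td/U$. The second term of (2) thus has expectation

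$$(1-\varepsilon)\,d\int_t^1\Big(\frac{2t}u-1\Big)du=(1-\varepsilon)\,d\,\big(2t\ln(1/t)-1+t\big).$$

This formula also holds when $t=1$, where both sides vanish.

The expected profit is consequently at least $(1-\varepsilon)\,d\,\psi(t)$, where

$$\psi(t)=c+2t\ln(1/t)-1+t.$$

The function $\psi$ is concave, with $\psi(c)=2h(c)-1=0$ and $\psi(1)=c>0$. Hence $\psi\ge0$ on $[c,1]$, and there is no expected deficit.

*Step 3: the lower bound.* Take any admissible mechanism and let $\Lambda=\ln(1/c)$. By (4) and then (3), its expected loss under the worst-case value distribution is at least

$$\frac1{2k}\sum_i\int_c^1y\big(1-x_i(y)\big)\frac{dy}{y\Lambda}
=\frac1\Lambda\Bigg(1-c-\frac1{2k}\sum_i\int_c^1x_i(y)\,dy\Bigg)
\ge\frac{1/2-c}{\Lambda}=c.$$

The last equality is (1). The expected first best is $k-1+(1-c)/\Lambda=k-1+\mu$. Every profile in the support has $k$ efficient trades, so $L_k\,(k-1+\mu)\ge c$. ∎

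### B.2 Proof of Theorem 2

Every realization is a spread mechanism, and so is truthful and individually rational. For $2\le k\le6$ we have $C_k=1/2$, and the claims follow from the first part of Appendix C. Let $k\ge7$, so that $C=C_k=c+2/k\le1/2$.

*Step 1: the sum of the spreads.* Put $T=\sum_{\ell=1}^k\tau_\ell$. The function $u\mapsto\min\{1,C/u\}$ decreases from 1 to $C$ on $[0,1]$. Comparing its right Riemann sum with its integral gives $T\ge kh(C)-(1-C)$.

Since $h'\ge\ln2$ on $[c,C]$, we have $kh(C)\ge k/2+2\ln2$. Therefore

$$T\ge\frac k2+2\ln2-1+c>\frac{k+1}2.$$

*Step 2: the budget.* As $i$ ranges over the efficient buyers, $\sigma(W^*,i,j^*)$ runs through $\tau_1,\dots,\tau_k$. The same is true of $\sigma(W^*,i^*,j)$ as $j$ ranges over the efficient sellers. All these spreads are at most 1.

If the marginal pair trades, Proposition 1 and $g\ge d$ give a profit of at least $(2T-k)d\ge0$. If it does not, the profit is at least

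$$\big(2T-2\sigma(W^*,i^*,j^*)-(k-1)\big)d\ge(2T-k-1)\,d\ge0.$$

*Step 3: the loss.* Assume that $d>0$ and let $y=d/g$. The marginal pair's spread is uniform on the list $\tau_1,\dots,\tau_k$, and $\tau_\ell>y$ requires $\ell<Ck/y$. The marginal trade is thus cancelled with probability at most $\min\{1,C/y\}$. The expected loss as a fraction of $FB$ is at most

$$\frac{\min\{y,C\}}{k-1+y}\le\frac C{k-1+C}.\qquad∎$$

## Appendix C: Proof for Section 5 (Theorem 3)

*The mechanism.* With $\sigma=1/2$, the first term of (2) is zero, and the second is either zero or $g-d\ge0$. So there is no deficit. The marginal trade is cancelled only if $g>2d$. In that case $FB=d+(k-1)g>(2k-1)d$, so the fraction lost is less than $1/(2k-1)$.

*The lower bound.* In a deterministic mechanism, each $x_i$ takes values in $\{0,1\}$. By (3), some designated trader $i$ has $\int_0^1x_i\le1/2$. Since $x_i$ is nondecreasing, $x_i(y)=0$ for every $y<1/2$. By (4), $L_k\ge y/(k-1+y)$ for all $y\in(0,1/2)$. Letting $y$ increase to $1/2$ gives $L_k\ge1/(2k-1)$. ∎

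## Appendix D: Proofs for Section 6

### D.1 Proof of Theorem 4

For each possible outcome $W$, draw in advance the branch of the lottery and the traders to be removed if removal is random.

*Truthfulness.* Fix a buyer $i$ and the other reports. As in Appendix A.1, $W^*$ is constant over the bids for which $i\in W^*$, and so are $k$, $s$, $b^+$ and $s^+$. The infimum of these bids is $p_L$, which is his threshold in the VCG branch.

In the other branch, he never trades if $k=1$. For $k\ge2$, let $\beta$ be the lowest value among the other efficient buyers.

- If $\beta\le s^+$, he is removed exactly when he is marginal. His threshold is $\beta$.
- If $\beta>s^+$, he is removed whenever his bid is at most $s^+$. For higher bids he is removed exactly when the advance draw names him. If it does not, his threshold is $s^+$.

His allocation is monotone in both cases. Whenever he trades, his threshold $\min\{\beta,s^+\}$ equals $p_H$. The argument for sellers is symmetric. The mechanism is thus universally truthful.

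*The budget.* The expected profit is

$$(p_H-p_L)\left(\frac{k}{2k-1}\,(k-1)-\frac{k-1}{2k-1}\,k\right)=0.$$

*The loss.* The expected value of the removed buyer is at most the average value of the efficient buyers. The expected cost of the removed seller is at least the average cost of the efficient sellers. The expected loss is therefore at most

$$\frac k{2k-1}\cdot\frac{FB}k=\frac{FB}{2k-1}.$$

Realized gains are nonnegative, so Lemma 2 applies. ∎

### D.2 Proof of Theorem 5

Let $W^*$ be the first maximizer of total value in a fixed order on $\mathcal F$. Consider one of its blocks, with total value $G$. On side $a$, call the trader with the lowest value $w_a$ marginal, breaking ties by index.

Put $d=\sum_aw_a$. Deleting the marginal traders is feasible, so $d\ge0$. If $k=1$, cancel the block; both claimed loss bounds then equal 1. If $k\ge2$, put $g=(G-d)/(k-1)\ge d$. Select all non-marginal traders, and select the marginal ones if and only if the spread $\sigma$ is finite and $d\ge\sigma g$. The result is feasible by assumption. Charge threshold payments.

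*Prices.* As long as a trader belongs to $W^*$, neither $W^*$ nor its partition depends on his bid. If he is marginal on side $a$ with bid $z$, the marginal gain is $z+d-w_a$. The average gain of the rest of his block is then independent of $z$ and at least $d$.

The argument of Appendix A.1 therefore applies with $w_a-d$ in place of $s$. His allocation is monotone. A non-marginal trader on side $a$ pays at least $w_a-d+\min\{\sigma,1\}d$, and a selected marginal trader pays at least $w_a-d+\sigma g$. The profit from the block is thus at least

$$(k-1)\big(r\min\{\sigma,1\}-(r-1)\big)d+\big(r\sigma g-(r-1)d\big)\cdot\mathbf 1\{\text{the marginal traders are selected}\}. \tag{6}$$

*Part (i).* Take $\sigma=1-1/r$. Then (6) is nonnegative. A cancellation requires $d<\sigma g$, so it loses at most a fraction $\sigma/(k-1+\sigma)=(r-1)/(rk-1)$ of $G$.

*Part (ii).* Use the random spread of Section 4.1 with $c_r$ in place of $c$. Step 1 of Appendix B.1 is unchanged. In Step 2, the expectation of (6) is $(1-\varepsilon)\,d\,\psi_r(t)$, where

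$$\psi_r(t)=c_r+rt\ln(1/t)-(r-1)(1-t).$$

This function is concave, with $\psi_r(c_r)=rh(c_r)-(r-1)=0$ and $\psi_r(1)=c_r>0$. It is therefore nonnegative on $[c_r,1]$.

*Lower bounds.* In the base profile, give all traders on side $a$ the value $w_a$, where $\sum_aw_a=1$. Obtain $v^{i,y}$ by lowering trader $i$'s value by $1-y$. An outcome that omits $i$ has value at most $k-1$, so (4) holds. The rent argument of Lemma 1 gives

$$\frac1{rk}\sum_i\int_0^1x_i(y)\,dy\le\frac1r.$$

For a deterministic mechanism, some $x_i$ therefore vanishes below $1-1/r$. This gives $L_k\ge(r-1)/(rk-1)$.

For a general mechanism, draw $i$ uniformly and $y$ log-uniformly on $[c_r,1]$. As in Step 3 of Appendix B.1, the expected loss is at least

$$\frac{1-c_r-1/r}{\ln(1/c_r)}=c_r.$$

The first best is at most $k$, so $L_k\ge c_r/k$. ∎
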